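\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem*{tight}{Almost Tight Machines Assumption}

\newcommand{\machines}{\mathcal{M}}
\newcommand{\jobs}{\mathcal{J}}
\newcommand{\bigjobs}{\mathcal{B}}
\newcommand{\smalljobs}{\mathcal{S}}
\newcommand{\Vol}{\mathsf{Vol}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Improved Approximation Guarantees for $L_k$-Norm Load Balancing on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider assigning jobs to unrelated machines so as to minimize the $L_k$-norm of the loads or, equivalently, the sum of their $k$-th powers. The best known ratio for this sum is a constant $\alpha_k$ due to Im and Li, with $\alpha_2=4/3$. It is exactly the worst-case loss of the Shmoys-Tardos rounding. For every fixed $k>1$, we give a deterministic $(\alpha_k-c_k)$-approximation algorithm, for some constant $c_k>0$. In particular, the $L_2$-norm can be approximated strictly better than $\sqrt{4/3}$. The same algorithm improves on the ratio $(1+\sqrt2)/2$ for weighted completion time with uniform Smith ratios. Both guarantees hold against the Configuration-LP, whose integrality gap for the sum of $k$-th powers we show to be $\Theta(2^k/\sqrt{k})$.
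\end{abstract}

\section{Introduction}
Suppose you operate a cluster whose servers were bought over many years. A task that is quick on one server may be slow on another, and for the next task it may be the other way around. All tasks must be finished overnight, so a server with more work has to run faster, and its energy bill grows like the square or the cube of its load. You would like to distribute the tasks so that the total bill is as low as possible.

This is the $L_k$-norm load balancing problem on unrelated machines. Job $j$ has size $p_{ij}$ on machine $i$, each job must be placed on one machine, and the load of a machine is the total size of its jobs. We minimize the sum of the $k$-th powers of the loads, for a fixed real $k>1$. A ratio $\rho$ for this sum is a ratio $\rho^{1/k}$ for the $L_k$-norm. The problem interpolates between minimizing the total load, which is trivial, and minimizing the makespan.

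The best guarantee so far is due to Im and Li \cite{IL}. They use the rounding of Shmoys and Tardos \cite{ST}, which we call the ST algorithm, and obtain for the sum the ratio
\begin{equation}\label{eq:alphak}
\alpha_k=\sup_{0<h\le1,\ 0\le\sigma\le1}\frac{h\,(1+(1-h)\sigma)^k+(1-h)\,((1-h)\sigma)^k}{h+(1-h)\sigma^k}.
\end{equation}
For example, $\alpha_2=4/3$.

Why is this ratio a barrier? Take three identical machines, one job of size $2$, and many tiny jobs of total size $2$. The optimal loads are $(2,1,1)$, and their squares add up to $6$. An optimal fractional solution may spread every job evenly. The ST algorithm then gives each machine a third of the tiny jobs, wherever the big job lands. The loads become $(8/3,2/3,2/3)$, and their squares add up to $8$. To do better, we must keep small jobs away from machines that receive big ones. On unrelated machines this is delicate, because a job that is small on one machine may be big on the machine to which we send it.

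\paragraph{Previous work}
Awerbuch et al.\ \cite{AAG} gave an $O(k)$-approximation for the $L_k$-norm. Azar and Epstein \cite{AE} obtained the ratio $2$ for all $k$ and $\sqrt2$ for $k=2$. Kumar et al.\ \cite{KMPS} went below $2$ for every fixed $k$, and Im and Li \cite{IL} reached $\alpha_k^{1/k}$. Recently, Feng, Hu and Li \cite{FHL} recovered the same ratio from a convex program.

The analysis of Im and Li builds on that of Kalaitzis, Svensson and Tarnawski \cite{KST} for weighted completion time with uniform Smith ratios, where the weight of job $j$ on machine $i$ equals $p_{ij}$. There the ST algorithm has ratio $(1+\sqrt2)/2\approx1.207$. The analysis is tight, and this ratio has also remained the best known.

The ST algorithm has been beaten for some maximization problems. For Maximum Budgeted Allocation, Kalaitzis et al.\ \cite{KMNPS} did so in a restricted case, by using the Configuration-LP to correlate big and small items negatively. Kalaitzis \cite{Kal} then settled the general case. Viswanathan \cite{Vis} followed these two works to improve the ratio $e^{1/e}$ for unweighted Nash social welfare.

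\paragraph{Our contributions}
Our main result improves the ratio for every $k$.

\begin{theorem}\label{thm:main}
For every $k>1$ there are a constant $c_k>0$ and a deterministic polynomial time $(\alpha_k-c_k)$-approximation algorithm for minimizing the sum of the $k$-th powers of the loads on unrelated machines. The integrality gap of the Configuration-LP is also at most $\alpha_k-c_k$.
\end{theorem}

\begin{theorem}\label{thm:smith}
The same holds for weighted completion time with uniform Smith ratios, with the ratio $(1+\sqrt2)/2-c$ for some constant $c>0$.
\end{theorem}

The constants come from a compactness argument. We do not compute them, and the values our proof would give are very small. We also show that, against the Configuration-LP, no rounding can improve $\alpha_k$ by more than an absolute constant factor.

\begin{theorem}\label{thm:gap}
For every $k>1$, the integrality gap of the Configuration-LP for the sum of $k$-th powers is at least $2^k/(3e\sqrt{k+3})$, while $\alpha_k\le 1+2^k/\sqrt k$.
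\end{theorem}

We take two ideas from Kalaitzis \cite{Kal}. The first is to bound the ST algorithm through its \emph{worst-case arrangement of configurations}, which gives a guarantee that depends on the shape of the fractional solution. The second is to improve that shape before rounding, by shifting fractions of big and small items along a \emph{random partition} of the players.

The algorithm of \cite{Kal} also discards the players and items that do not fit its analysis, and it ends with the rounding of \cite{KMNPS}. We have to schedule every job, so this route is closed to us. Our contribution is a single shift that preserves all marginals, and a proof that the ST algorithm, run after this shift, beats the old ratio on \emph{every machine separately}.

\section{Preliminaries}
Let $\machines$ be the set of machines, $\jobs$ the set of jobs, and $p_{ij}\in[0,\infty]$ the sizes. Put $f(t)=t^k$. To treat both problems at once, we let the cost of a set $C\subseteq\jobs$ on machine $i$ be
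$$
\cost_i(C)=f\Big(\sum_{j\in C}p_{ij}\Big)+\kappa\sum_{j\in C}f(p_{ij}),
$$
where either $\kappa=0$, or $\kappa=1$ and $k=2$. In the second case, $\cost_i(C)$ is twice the weighted completion time of $C$, in any order.

The Configuration-LP has a variable for every machine and every set of jobs of finite size on it:
\[
\begin{array}{rrl}
\min&\sum_{i\in\machines}\sum_{C}\cost_i(C)\,y_{iC}&\\
\text{s.t.}&\sum_{C}y_{iC}&=1\quad\forall i\in\machines\\
&\sum_{i\in\machines}\sum_{C\ni j}y_{iC}&=1\quad\forall j\in\jobs\\
&y&\ge0
\end{array}
\]
Given a rational solution $y$, let $\LP_i=\sum_C\cost_i(C)y_{iC}$ and $x_{ij}=\sum_{C\ni j}y_{iC}$. Then $x$ is a \emph{fractional assignment}: $x\ge0$ and $\sum_ix_{ij}=1$ for all $j$. We call $x_{ij}$ the \emph{mass} and $x_{ij}p_{ij}$ the \emph{volume} of $j$ on $i$, and write $\Vol_i[x]=\sum_jx_{ij}p_{ij}$.

Let $\tau_i=\Vol_i[x]$. The jobs in $\bigjobs_i=\{j:p_{ij}>\tau_i\}$ are \emph{big} on $i$, and those in $\smalljobs_i=\jobs\setminus\bigjobs_i$ are \emph{small}. These sets are always defined by $x$, even after we modify the assignment. By Markov's inequality,
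\begin{equation}\label{eq:bigmass}
\sum_{j\in\bigjobs_i}x_{ij}\le1 .
\end{equation}
When a machine is fixed we omit the index $i$.

For $h\in[0,1]$ we always write $s=1-h$. The ratio we want to beat is
\begin{equation}\label{eq:alpha}
\alpha=\sup_{0\le h\le1,\ b\ge1}\frac{hf(s+b)+sf(s)+\kappa hf(b)}{s+(1+\kappa)hf(b)}.
\end{equation}
For $\kappa=0$, substituting $\sigma=1/b$ shows that $\alpha=\alpha_k$. With $\alpha'=\alpha+(\alpha-1)\kappa$, the definition says that
$$
G(h,b):=h\big(f(s+b)-\alpha'f(b)\big)+s\big(f(s)-\alpha\big)\le0 .
$$
A pair $(h,b)$ with $G(h,b)=0$ is called \emph{critical}.

\begin{fact}\label{fact:critical}
We have $\alpha>1$, and every critical pair has $0<h<1$ and $b>1$. If $\kappa=1$, then $\alpha=(1+\sqrt2)/2$.
\end{fact}
\begin{proof}
The fraction in (\ref{eq:alpha}) exceeds $1$ at $(1/2,1)$ by strict convexity, and it equals $1$ when $h\in\{0,1\}$. So $\alpha>1$, and critical pairs have $0<h<1$.

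Let $\kappa=0$ and suppose $(h,1)$ is critical. Since $h(1+s)+s^2=1$, we get $\alpha=hf(1+s)+sf(s)<(1+s)^{k-1}$. Then $\partial G/\partial b>0$ at $(h,1)$, which contradicts $G\le0$.

For $\kappa=1$ the fraction equals $1+(2b-1)/(1/h+2b^2/s)$. Its maximum over $h$ is $1+(2b-1)/(1+\sqrt2\,b)^2$. This is largest only at $b=1+1/\sqrt2$, where it equals $(1+\sqrt2)/2$.
\end{proof}

\section{Overview and Organization}
The algorithm solves the Configuration-LP and colors each machine red or green at random. A red machine attracts its big jobs with strength $\theta$ and repels its small jobs with strength $\gamma$. A green machine does the opposite. We then run the ST algorithm on the shifted assignment. Eventually we take $\theta=\delta^2$ and $\gamma=\delta^3$ for a small constant $\delta$.

Section \ref{sec:ST} determines when the ST algorithm loses the full factor $\alpha$. Up to scaling, the machine must receive a big job of size $b$ with probability $h$, on top of a constant load $s$, where $(h,b)$ is critical. Near such a machine, the cost behaves like a saddle in the big volume and the small volume. Moving the two in opposite directions gains an amount of order $\theta\gamma$.

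The difficulty is that a machine is also moved by its neighbors. The small jobs of the neighbors cause a loss of order $\gamma^2$, which is negligible. Their big jobs, however, could cause a loss of order $\theta^2$, which exceeds the gain. Section \ref{sec:shift} resolves this with two observations.
\begin{itemize}
\item The big jobs of one neighbor have mass at most $1$, so they carry little volume on a machine where they are tiny.
\item If they are small but not tiny, they help in another way. The worst case requires the mass of the small jobs above each size to be an integer. The shift destroys this integrality, which gains an amount of order $\gamma\gg\theta^2$.
\end{itemize}

Section \ref{sec:tight} shows that a machine on which the algorithm loses almost $\alpha$ is close to the worst case, and that its small jobs can really be moved. The latter is where we need the Configuration-LP. Section \ref{sec:wrap} adds up the gains and losses and proves the three theorems.

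\section{ST Rounding and Its Worst Cases}\label{sec:ST}

\subsection{The ST Rounding Algorithm}
Let $x$ be any rational fractional assignment. On each machine, sort the jobs by non-increasing size and pour their masses, in this order, into buckets of capacity $1$. A job may be split between two consecutive buckets. This gives a fractional bipartite matching between jobs and buckets that covers all jobs. We write it, in polynomial time, as a rational convex combination of polynomially many matchings, and sample one of them. Job $j$ goes to machine $i$ with probability $x_{ij}$. Let $\ST_i[x]$ be the expected cost of machine $i$.

\subsection{Analysis of the Rounding}
Fix a machine. Lemma \ref{lem:arrangement} adapts the exchange argument of \cite{Kal}. The inequalities of Lemmas \ref{lem:LP} and \ref{lem:ratio} are, in other forms, at the core of \cite{KST,IL,FHL}. We prove them because we need the case of equality.

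\paragraph{The worst arrangement}
For $t,u\ge0$ let
$$
N(t)=\sum_{j:p_j>t}x_j,\qquad \pi(u)=\int_0^\infty\one[N(t)>u]\,dt .
$$
Thus $\pi(u)$ is the size of the job at position $u$ of the sorted mass. For $u\in[0,1)$, taking position $u$ in every bucket gives the load
\begin{equation}\label{eq:L}
L(u)=\sum_{r=0}^\infty\pi(u+r)=\int_0^\infty\lceil N(t)-u\rceil\,dt .
\end{equation}
Let $m=\inf_uL(u)$ be the \emph{floor} and $z(u)=L(u)-m$ the \emph{excess}. Integrals without limits are over $u\in[0,1)$. Note that $z$ is non-increasing and $m+\int z=\Vol[x]$. Define
$$
P[x]=\sum_jx_jf(p_j),\qquad \Phi[x]=\int f(m+z)+\kappa P[x].
$$

\begin{lemma}\label{lem:arrangement}
$\ST[x]\le\Phi[x]$, and $0\le z\le\pi$ on $[0,1)$.
\end{lemma}
\begin{proof}
List the outcomes of the rounding as equally likely rows of a table. There is one column per bucket, holding the size of the job in that bucket, or $0$ if it is empty. If two rows are incomparable, replace them by their coordinatewise maximum and minimum. This preserves the contents of each column and moves the two row sums strictly further apart. So the average of $f$ over the row sums does not decrease, and the process terminates. At the end the rows form a chain, and their sums are distributed as $L(u)$ for uniform $u$. The second term of the cost depends only on the marginals, so the first claim follows.

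For the second claim, $L(u)-\pi(u)=\sum_{r\ge0}\pi(u+1+r)\le L(u')$ for all $u'\in[0,1)$.
\end{proof}

\paragraph{Comparison with the LP}
For $\ell\ge0$, let $\psi_\ell(t)=f(t)-f(\ell)-f'(\ell)(t-\ell)$ if $t\ge\ell$, and $\psi_\ell(t)=0$ otherwise. This function is convex, non-decreasing and vanishes at $0$, so it is superadditive. Let
$$
W_\ell[x]=f(\ell)+f'(\ell)(\Vol[x]-\ell)+\sum_jx_j\psi_\ell(p_j)+\kappa P[x].
$$
Note that $W_\ell$ is affine in $x$.

\begin{lemma}\label{lem:LP}
Let $x$ be derived from an LP solution $y$, and draw a configuration $C$ with probability $y_{iC}$. Then
$$
\LP-W_\ell[x]\ \ge\ \E\Big[\psi_\ell\Big(\sum_{j\in C}p_j\Big)-\sum_{j\in C}\psi_\ell(p_j)\Big]\ \ge\ 0 .
$$
\end{lemma}
\begin{proof}
Apply $f(t)\ge f(\ell)+f'(\ell)(t-\ell)+\psi_\ell(t)$ to the load of $C$, take expectations, and use superadditivity.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $m\ge0$, and let $z\ge0$ be a non-increasing function with $\int z^k<\infty$ and $m+\int z>0$. Then there is an $\ell\ge0$ such that
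$$
\int f(m+z)+\kappa\int f(z)\le\alpha\Big(f(\ell)+f'(\ell)\Big(m+\int z-\ell\Big)+\int\psi_\ell(z)+\kappa\int f(z)\Big),
$$
with equality only if $\ell>0$ and, for some critical pair $(h,b)$, we have $m=\ell s$ and $z=\ell b\one_{(0,h)}$ almost everywhere.
\end{lemma}
\begin{proof}
If $m=0$, take $\ell=0$. The inequality is then strict, because $\psi_0=f$ and $\alpha>1$.

Otherwise choose $\ell>0$ with $\int(\ell-z)_+=m$, and scale so that $\ell=1$. Then $m\le1$, and the right-hand side equals $\alpha\int(f(\max\{z,1\})+\kappa f(z))$. So we must show $\int g(z)\le0$, where
$$
g(t)=f(m+t)-\alpha f(\max\{t,1\})-(\alpha-1)\kappa f(t).
$$
On $[0,1]$ the function $g$ is convex (for $\kappa=1$ we use $k=2$ and $\alpha<2$). On $(1,\infty)$ its derivative has the sign of $(1+m/t)^{k-1}-\alpha'$, so $g$ has a unique maximizer $b$ on $[1,\infty)$. Consequently
\begin{equation}\label{eq:g}
g(t)\le(1-t)_+\,g(0)+\big(1-(1-t)_+\big)\,g(b)\qquad\text{for all }t\ge0 .
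\end{equation}
Integrating gives $\int g(z)\le mg(0)+(1-m)g(b)=G(1-m,b)\le0$.

If equality holds, then $(1-m,b)$ is critical. Hence $b>1$ and $g(1)<g(b)$, so (\ref{eq:g}) is strict outside $\{0,b\}$. Thus $z\in\{0,b\}$ almost everywhere, and $z$ vanishes on a set of measure $m$.
\end{proof}

These three lemmas give the known bound $\ST[x]\le\alpha\LP$. The next one measures the slack around a worst case. From now on $\psi=\psi_1$, $W=W_1$ and $\Psi=\alpha\psi+(\alpha-1)\kappa f$.

\begin{lemma}\label{lem:slack}
Let $(h,b)$ be critical, and let $A(t)=\alpha(1+k(s+t-1))+\Psi(t)-f(s+t)$. Then:
\begin{itemize}
\item[(a)] $hf'(s+b)+sf'(s)=\alpha k$;
\item[(b)] $A\ge0$, and for every $b'<b$ there is a $c>0$ with $A(t)\ge ct$ on $[0,b']$.
\end{itemize}
\end{lemma}
\begin{proof}
By Fact \ref{fact:critical}, $(h,b)$ is an interior maximum of $G$. The derivative in $b$ gives $f'(s+b)=\alpha'f'(b)$. Together with $kf(t)=tf'(t)$, this yields
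$$
0=kG(h,b)=s\big(hf'(s+b)+sf'(s)-\alpha k\big),
$$
which is (a).

Take $g$ as above with $m=s$. Its maximizer on $[1,\infty)$ is $b$. By (a), the vanishing of the derivative of $G$ in $h$ says that $g(b)-g(0)=\alpha k$. Since $hg(b)+sg(0)=0$, we get $g(b)=\alpha ks$. The right-hand side of (\ref{eq:g}) is therefore $\alpha k(s-(1-t)_+)$. As $f(\max\{t,1\})=1+k(t-1)_++\psi(t)$, the difference between the two sides of (\ref{eq:g}) is exactly $A(t)$. Thus $A(t)\ge t(g(b)-g(1))$ on $[0,1]$ and $A(t)=g(b)-g(t)$ on $[1,\infty)$, which gives (b).
\end{proof}

\section{Dealing with Interference between Machines}\label{sec:shift}
We now describe the Shifting Algorithm. It has rational parameters $0<\gamma\le\theta\le1/2$.
\begin{itemize}
\item Choose uniform and pairwise independent signs $\xi_i$, where $+1$ stands for red and $-1$ for green.
\item Let $a_{ij}=\theta$ if $j\in\bigjobs_i$, and $a_{ij}=-\gamma$ if $j\in\smalljobs_i$.
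\item Set $x'_{ij}=x_{ij}\big(1+a_{ij}\xi_i-\sum_{l\in\machines}x_{lj}a_{lj}\xi_l\big)$.
\end{itemize}
Clearly $\sum_ix'_{ij}=1$ and $\E[x']=x$. Moreover,
\begin{equation}\label{eq:shift}
x'_{ij}-x_{ij}=x_{ij}(1-x_{ij})a_{ij}\xi_i-\sum_{l\ne i}x_{ij}x_{lj}a_{lj}\xi_l,\qquad\text{so}\quad|x'_{ij}-x_{ij}|\le2\theta x_{ij}.
\end{equation}
In particular, $x'$ is a fractional assignment.

Fix a machine $i$, and weights $w_j\ge0$ on its big jobs. The shift changes the small volume and the big weight by
$$
\Delta=\sum_{j\in\smalljobs}p_j(x'_j-x_j),\qquad\Gamma=\sum_{j\in\bigjobs}w_j(x'_j-x_j).
$$
The following quantities, where $q\ge0$, measure how movable the jobs are:
$$
M=\sum_{j\in\smalljobs}p_jx_j(1-x_j),\qquad M_q=\sum_{j\in\smalljobs}(p_j-q)_+x_j(1-x_j),\qquad V=\sum_{j\in\bigjobs}w_jx_j(1-x_j).
$$

\begin{lemma}\label{lem:moments}
For every $q\ge0$,
$$
\E[\Delta\Gamma]\le-\gamma(\theta-\gamma)MV+\theta^2(q+M_q)V,\qquad
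\E[\Delta^2]\le2\gamma^2M^2+\theta^2(q+M_q)M .
$$
\end{lemma}
\begin{proof}
For $l\ne i$, let $M^\smalljobs_l$ and $M^\bigjobs_l$ be the sums of $p_{ij}x_{ij}x_{lj}$ over $\smalljobs_i\cap\smalljobs_l$ and over $\smalljobs_i\cap\bigjobs_l$. Let $V^\smalljobs_l$ and $V^\bigjobs_l$ be the sums of $w_jx_{ij}x_{lj}$ over $\bigjobs_i\cap\smalljobs_l$ and over $\bigjobs_i\cap\bigjobs_l$. Then $\sum_{l\neq i}(M_l^\smalljobs+M_l^\bigjobs)=M$ and $\sum_{l\neq i}(V_l^\smalljobs+V_l^\bigjobs)=V$. By (\ref{eq:shift}),
$$
\Delta=-\gamma M\xi_i+\sum_{l\ne i}(\gamma M^\smalljobs_l-\theta M^\bigjobs_l)\xi_l,\qquad
\Gamma=\theta V\xi_i+\sum_{l\ne i}(\gamma V^\smalljobs_l-\theta V^\bigjobs_l)\xi_l .
$$
The signs are orthonormal. Dropping non-positive terms, we get
\begin{align*}
\E[\Delta\Gamma]&\le-\gamma\theta MV+\gamma^2\sum_{l\neq i}M_l^\smalljobs V_l^\smalljobs+\theta^2\sum_{l\neq i}M_l^\bigjobs V_l^\bigjobs,\\
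\E[\Delta^2]&\le\gamma^2M^2+\gamma^2\sum_{l\neq i}(M_l^\smalljobs)^2+\theta^2\sum_{l\neq i}(M_l^\bigjobs)^2 .
\end{align*}
It remains to note that $M_l^\smalljobs\le M$ and that, by $x_{lj}\le1-x_{ij}$ and (\ref{eq:bigmass}),
$$
M_l^\bigjobs\le q\sum_{j\in\bigjobs_l}x_{lj}+M_q\le q+M_q .
$$
\end{proof}

We will take $q$ of order $\theta$, so the only dangerous terms are those containing $\theta^2M_q$. To pay for them, define for an outcome $x'$
$$
N_\smalljobs(t)=\sum_{j\in\smalljobs:p_j>t}x'_j,\qquad I[x']=\int_0^\infty\dist(N_\smalljobs(t),\mathbb Z)\,dt .
$$
We first show that the shift makes $I[x']$ large.

\begin{lemma}\label{lem:fractional}
If $q\ge8\theta\sum_{j\in\smalljobs}x_jp_j$, then $\E[I[x']]\ge\gamma M_q/2$.
\end{lemma}
\begin{proof}
Fix $t>q$. Write $N_\smalljobs(t)=\nu+X$, where $\nu$ is its mean. Markov's inequality gives $\nu\le1/(8\theta)$, so $|X|\le1/4$ by (\ref{eq:shift}). Let $\tilde X$ be a copy of $X$ obtained from fresh signs. Since $|X-\tilde X|\le1/2$,
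$$
|X-\tilde X|=\dist(X-\tilde X,\mathbb Z)\le\dist(\nu+X,\mathbb Z)+\dist(\nu+\tilde X,\mathbb Z).
$$
Hence, using (\ref{eq:shift}) again,
$$
2\,\E[\dist(N_\smalljobs(t),\mathbb Z)]\ge\big|\E[\xi_i(X-\tilde X)]\big|=\gamma\sum_{j\in\smalljobs:p_j>t}x_j(1-x_j).
$$
Integrating over $t>q$ proves the lemma.
\end{proof}

Next we show that a large $I[x']$ keeps the machine away from the worst case, in which the excess consists exactly of the big job. Let $H=\sum_{j\in\bigjobs}x'_j$, let $N,\pi,L,m,z$ refer to $x'$, and let $\beta=\pi\one_{[0,H)}$ describe the sizes of the big jobs.

\begin{lemma}\label{lem:excess}
If $H<1$, then $2\int|z-\beta|\ge\min\{H,1-H\}\,I[x']$.
\end{lemma}
\begin{proof}
Let $S=\int_0^\tau N_\smalljobs(t)\,dt$ be the small volume of $x'$. We have $N(t)=H+N_\smalljobs(t)$ for $t<\tau$, and $N(t)\le H$ for $t\ge\tau$. So for $u<H$, equation (\ref{eq:L}) gives
$$
L(u)-\beta(u)=\int_0^\tau\big(\lceil H+N_\smalljobs(t)-u\rceil-1\big)\,dt .
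$$
If $\nu\ge0$ has fractional part $\phi$, then
$$
H\nu-\int_0^H\big(\lceil H+\nu-u\rceil-1\big)\,du=H\phi-(\phi+H-1)_+=\min\{H\phi,(1-H)(1-\phi)\}.
$$
Applying this to $\nu=N_\smalljobs(t)$ and integrating over $t$, we obtain
$$
\int_0^H(S+\beta-L)\,du\ge\min\{H,1-H\}\,I[x'].
$$
Finally, $S+\beta-L=(S-m)+(\beta-z)$ and $S-m=\int(z-\beta)$. So the left-hand side is at most $2\int|z-\beta|$.
\end{proof}

\section{Dealing with Almost Tight Machines}\label{sec:tight}
The goal of this section and of Section \ref{sec:gain} is the following guarantee.

\begin{lemma}\label{lem:main}
There is a rational $\delta>0$, depending only on $k$ and $\kappa$, such that the Shifting Algorithm with $\theta=\delta^2$ and $\gamma=\delta^3$ satisfies
$$
\E[\Phi_i[x']]\le(\alpha-\delta^6)\LP_i
$$
for every instance, every LP solution and every machine $i$.
\end{lemma}

We argue by contradiction, and so we make the following assumption.

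\begin{tight}
For each $\delta\in\{1/2,1/3,\dots\}$ there are an instance, an LP solution and a machine with $\E[\Phi[x']]>(\alpha-\delta^6)\LP$.
\end{tight}

All limits and all asymptotic notation refer to this sequence, as $\delta\to0$, and we pass to subsequences freely. The letters $c$ and $K$ denote positive constants that do not depend on $\delta$ or on the signs, and that may change from line to line. Scaling all sizes on our machine does not affect the shift, so we may choose the unit of size. The machine has positive volume, since otherwise both sides of the assumed inequality are $0$.

\begin{lemma}\label{lem:structure}
After passing to a subsequence and scaling, there is a critical pair $(h,b)$ such that:
\begin{itemize}
\item[(a)] $\sum_{j\in\smalljobs}x_jp_j=s$, the threshold $\tau$ tends to $s+hb\in(1,b)$, and $\LP=O(1)$;
\item[(b)] $\LP-W[x]\to0$ and $\sum_{j\in\smalljobs}x_j\psi(p_j)\to0$;
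\item[(c)] for $x$, and uniformly for all outcomes $x'$, we have $H\to h$, $m\to s$ and $\int|\beta-b\one_{(0,h)}|^k\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
Scale so that $\Vol[x]=1$. Choose an outcome $\hat x$ with $\Phi[\hat x]>(\alpha-\delta^6)\LP$. Until the last step, $m,z,\pi,H,\beta$ refer to $\hat x$.

\emph{The LP cost is bounded.} Superadditivity of $f$ gives $(1+\kappa)P[x]\le\LP$, and (\ref{eq:shift}) gives $P[\hat x]\le(1+o(1))P[x]$. Since $m\le2$ and $z\le\pi$, Minkowski's inequality gives $\int f(m+z)\le(2+P[\hat x]^{1/k})^k$. If $\LP$ tended to infinity along a subsequence, we would get $\Phi[\hat x]\le(1+o(1))\LP$. This contradicts $\alpha>1$, so $\LP=O(1)$.

\emph{The limit is a worst case.} The functions $z$ are non-increasing, and $\int z^k=O(1)$. By Helly's selection theorem and Fatou's lemma, we may assume that
$$
m\to m_*,\qquad z\to z_*\ \text{almost everywhere},\qquad\int f(z)\to\int f(z_*)+\lambda\quad\text{with }\lambda\ge0 .
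$$
For any fixed $\ell$, the functions $z$, $f(m+z)-f(z)$ and $f(z)-\psi_\ell(z)$ are $O(1+z+z^{k-1})$. They are therefore uniformly integrable, and their integrals converge to those of their limits. In particular, $m_*+\int z_*=1$.

Take $\ell$ from Lemma \ref{lem:ratio} applied to $(m_*,z_*)$, and let $d\ge0$ be the slack in that inequality. Since $z\le\pi$, the numbers
$$
\rho=\sum_j\hat x_j\psi_\ell(p_j)-\int\psi_\ell(z),\qquad\rho'=P[\hat x]-\int f(z)
$$
are non-negative. Using $W_\ell[\hat x]=W_\ell[x]+o(1)$, we find
$$
\delta^6\LP>\alpha\LP-\Phi[\hat x]=\alpha(\LP-W_\ell[x])+d+(\alpha-1)(1+\kappa)\lambda+\alpha\rho+(\alpha-1)\kappa\rho'+o(1).
$$
The first five terms on the right are non-negative. Hence $d=\lambda=0$, $\rho\to0$ and $\LP-W_\ell[x]\to0$. By Lemma \ref{lem:ratio} we can rescale so that $\ell=1$, and then $m_*=s$ and $z_*=b\one_{(0,h)}$ for a critical pair. As $\lambda=0$, we have $\int|z-z_*|^k\to0$. Also $\tau\to s+hb=1+h(b-1)$, which lies in $(1,b)$.

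\emph{The excess comes from the big jobs.} Extend $z$ by $0$ on $[1,\infty)$, so that $\rho=\int_0^\infty(\psi(\pi)-\psi(z))\,du$. On $[0,H)$ we have $\pi>\tau\ge1+c$, and convexity gives
$$
\psi(\pi)-\psi(z)\ge(\pi-z)\,\psi(\pi)/\pi\ge c(\pi-z)^k .
$$
So $\int_0^H(\beta-z)^k\,du\to0$. Since $\beta>1$ on $[0,H)$ and $z_*=0$ beyond $h$, this implies $\limsup H\le h$. On $(0,h)$ we have $\pi\ge z\to b>\lim\tau$, so $\liminf H\ge h$. This proves (c) for $\hat x$. Moreover,
$$
\sum_{j\in\smalljobs}\hat x_j\psi(p_j)\le\rho+\int_H^1\psi(z)\,du\to0,
$$
and the small volume of $\hat x$ tends to $s$.

\emph{The other outcomes.} Let $x'$ be any outcome, or $x$ itself. By (\ref{eq:shift}), $(1-\epsilon)\hat x\le x'\le(1+\epsilon)\hat x$ with $\epsilon=O(\delta^2)$. This completes (b). Let us mark the quantities of $x'$ with a prime. Then
$$
H'=H+o(1),\qquad\beta\big(u/(1-\epsilon)\big)\le\beta'(u)\le\beta\big(u/(1+\epsilon)\big),
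$$
so $H'$ and $\beta'$ converge as claimed. By (\ref{eq:L}), $\int|L'-L|\le\int_0^\infty|N'-N|\,dt=O(\epsilon)$, and so $\int|L'-s-b\one_{(0,h)}|\to0$. By Lemma \ref{lem:arrangement}, $m'\ge L'-\beta'$ on $[0,H')$, while $m'\le L'$ everywhere. Averaging the first inequality over $(0,h/2)$ and the second over $(h,1)$ gives $m'\to s$.

A last scaling by a factor $1+o(1)$ makes the small volume of $x$ exactly $s$, and it changes none of the limits.
\end{proof}

The shift cannot move a job with $x_j=1$. As in \cite{KMNPS}, the Configuration-LP guarantees that there are enough other small jobs.

\begin{lemma}\label{lem:movable}
For all small enough $\delta$ in the sequence, $M\ge c$.
\end{lemma}
\begin{proof}
Draw a configuration $C$ from the LP solution. Let $Z_\bigjobs$ and $Z_\smalljobs$ be the total sizes of its big and small jobs, and let $Y=\one[Z_\bigjobs>0]$. By Lemma \ref{lem:LP}, superadditivity and convexity,
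$$
\LP-W[x]+\sum_{j\in\smalljobs}x_j\psi(p_j)\ge\E[\psi(Z_\bigjobs+Z_\smalljobs)-\psi(Z_\bigjobs)]\ge\psi'(\tau)\,\E[Z_\smalljobs Y].
$$
So Lemma \ref{lem:structure} gives $\E[Z_\smalljobs Y]\to0$. Also $\E[Z_\bigjobs]\to hb$ and $\E[Z_\bigjobs^k]\le\LP=O(1)$, so H\"older's inequality gives $\E[Y]\ge c$. For every job $j$,
$$
\E[(x_j-\one[j\in C])\,Y]\le\E[(x_j-\one[j\in C])_+]=x_j(1-x_j).
$$
Multiplying by $p_j$ and summing over the small jobs gives $M\ge s\,\E[Y]-\E[Z_\smalljobs Y]\ge c$.
\end{proof}

We can now state the guarantee that depends on the shape of the shifted solution. Let $w_j=f'(s+p_j)-f'(s)$ for $j\in\bigjobs$.

\begin{lemma}\label{lem:saddle}
For all small enough $\delta$ in the sequence, and every outcome $x'$,
$$
\alpha W[x']-\Phi[x']\ge\Delta\Big(\alpha k-f'(s)-\sum_{j\in\bigjobs}w_jx_j\Big)-\Delta\Gamma-K\Delta^2+c\,I[x'].
$$
\end{lemma}
\begin{proof}
Let $m,z,\pi,H,\beta$ refer to $x'$. For a number $\mu$ and a function $\zeta$, define
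$$
R(\mu,\zeta)=\alpha k(\mu-s)-\int\big(f(\mu+\zeta)-f(s+\zeta)\big).
$$
Since $\Vol[x']=m+\int z$ and $\sum_jx'_j\Psi(p_j)\ge\int\Psi(\pi)$, the definitions give
\begin{align}
\alpha W[x']-\Phi[x']&=\alpha\big(1+k(\Vol[x']-1)\big)+\sum_jx'_j\Psi(p_j)-\int f(m+z)\nonumber\\
&\ge R(m,z)+\int A(z)+\int\big(\Psi(\pi)-\Psi(z)\big).\label{eq:deficit}
\end{align}
Both integrands in (\ref{eq:deficit}) are non-negative. Recall that $\tau$ stays bounded away from $1$ and from $b$.
\begin{itemize}
\item For $u\ge H$ we have $\beta=0$ and $z\le\pi\le\tau$, so $A(z)\ge cz$ by Lemma \ref{lem:slack}(b).
\item For $u<H$ we have $\beta=\pi>\tau$, so $\Psi(\pi)-\Psi(z)\ge(\beta-z)\Psi(\beta)/\beta\ge c(\beta-z)(1+\beta)^{k-1}$.
\end{itemize}
Hence the two integrals add up to at least $c\,\Err$, where
$$
\Err=\int|z-\beta|\,(1+\beta)^{k-1}.
$$

Next we replace $(m,z)$ by $(s+\Delta,\beta)$ inside $R$, in two steps. On the interval $[s/2,\,2+b+\beta]$ we have $f''\le K(1+\beta)^{k-1}$. Since $z\le b+\beta$ and $m\to s$, it follows that
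$$
|R(m,z)-R(m,\beta)|\le K\,|m-s|\,\Err=o(1)\,\Err .
$$
The small volume of $x'$ is $s+\Delta$, so $|m-(s+\Delta)|=|\int(\beta-z)|\le\Err$. Both $m$ and $s+\Delta$ tend to $s$. For $\mu$ between them, Lemmas \ref{lem:structure}(c) and \ref{lem:slack}(a) give
$$
\frac{\partial}{\partial\mu}R(\mu,\beta)=\alpha k-\int f'(\mu+\beta)=o(1).
$$
Thus $|R(m,\beta)-R(s+\Delta,\beta)|=o(1)\,\Err$ as well. All these estimates are uniform over the outcomes. With Lemma \ref{lem:excess} and $H\to h$, we obtain
$$
\alpha W[x']-\Phi[x']\ge R(s+\Delta,\beta)+c\,\Err\ge R(s+\Delta,\beta)+c\,I[x'].
$$
Finally, Taylor's theorem gives $R(s+\Delta,\beta)\ge\Delta\big(\alpha k-\int f'(s+\beta)\big)-K\Delta^2$, and
$$
\int f'(s+\beta)=f'(s)+\sum_{j\in\bigjobs}w_jx_j+\Gamma .
$$
\end{proof}

\section{Putting everything together}\label{sec:wrap}

\subsection{Adding up gains and losses}\label{sec:gain}
\begin{proof}[Proof of Lemma \ref{lem:main}]
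Suppose the Almost Tight Machines Assumption holds, and take the sequence of Lemma \ref{lem:structure}. By Lemma \ref{lem:movable}, $c\le M\le1$. By Lemma \ref{lem:structure}(c), $\sum_{j\in\bigjobs}w_jx_j\to h(f'(s+b)-f'(s))>0$, and every big job has $x_j\le h+o(1)$. Hence $c\le V\le K$.

Take expectations in Lemma \ref{lem:saddle}. The first term on the right vanishes, because $\E[\Delta]=0$. Apply Lemmas \ref{lem:moments} and \ref{lem:fractional} with $\theta=\delta^2$, $\gamma=\delta^3$ and $q=8\delta^2$. For small $\delta$ this gives
\begin{align*}
\E\big[\alpha W[x']-\Phi[x']\big]&\ge-\E[\Delta\Gamma]-K\,\E[\Delta^2]+c\,\E[I[x']]\\
&\ge\delta^5MV-O(\delta^6)+\big(c\delta^3-O(\delta^4)\big)M_q\\
&\ge c\delta^5 .
\end{align*}
On the other hand, $W$ is affine and $\E[x']=x$, so $\E[W[x']]=W[x]\le\LP$. By the assumption, the left-hand side is therefore less than $\delta^6\LP=O(\delta^6)$. This is a contradiction.
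\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:smith}}
Fix $\delta$ from Lemma \ref{lem:main}. The algorithm is the following:
\begin{enumerate}
\item Solve the Configuration-LP and compute the marginals $x$.
\item Label the machines with distinct non-zero vectors $v_i\in\mathbb F_2^r$, where $2^r\le2|\machines|$. For each $v\in\mathbb F_2^r$, run the Shifting Algorithm with $\xi_i=(-1)^{\langle v_i,v\rangle}$, $\theta=\delta^2$ and $\gamma=\delta^3$.
\item For each resulting $x'$, list the matchings in the decomposition of the ST algorithm. Return the cheapest assignment found.
\end{enumerate}
For uniform $v$, the signs are uniform and pairwise independent. By Lemmas \ref{lem:arrangement} and \ref{lem:main}, summed over the machines, the returned assignment costs at most $(\alpha-\delta^6)\sum_i\LP_i$. This proves the bounds on the integrality gap.

It remains to carry out the first step, which is standard. Let $n=|\jobs|$ and $T=\max_j\min_ip_{ij}$. The case $T=0$ is trivial. The optimal cost lies between $T^k$ and $2(nT)^k$, so we may forbid all pairs with $p_{ij}>2nT$. Round the other sizes up to multiples of $\epsilon T/(n|\machines|)$. By Minkowski's inequality, this increases the optimum by a factor of at most $(1+2\epsilon)^k$.

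Now a machine has only polynomially many possible loads. The dual separation problem, in which the term $\kappa f(p_{ij})$ is merged with the price of job $j$, is solved by the knapsack dynamic program. Hence the ellipsoid method solves the LP in polynomial time. Irrational values of $f$ are evaluated within a factor $1+\epsilon$. For a small enough constant $\epsilon$, the overall ratio is at most $\alpha-\delta^6/2$.

The case $\kappa=0$ is Theorem \ref{thm:main}. By Fact \ref{fact:critical}, the case $\kappa=1$ is Theorem \ref{thm:smith}. \qed

\subsection{Proof of Theorem \ref{thm:gap}}
The instance is in the spirit of the gap examples for max-min allocation \cite{BS} and for makespan \cite{VW}. Let $n=\lceil k\rceil+2$ and $\sigma=n^{-1/k}$. There are $n$ main machines, each with its own side machine. One special job has size $1$ on every main machine. Each main machine also owns $n$ jobs, which have size $\sigma/n$ on it and size $\sigma$ on its side machine. All other sizes are infinite.

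In the LP, each main machine takes the special job alone with weight $1/n$, and its own $n$ jobs with weight $1-1/n$. Its side machine takes each of these $n$ jobs alone with weight $1/n$. The total cost is at most $1+2n\sigma^k=3$.

In an integral solution, consider the main machine that holds the special job. If its side machine has at least three jobs, the cost is at least $3^k/n\ge2^k/(e\sqrt n)$. Otherwise the cost is at least
$$
\big(1+\sigma(1-2/n)\big)^k\ge2^k\sigma^{k/2}(1-2/n)^{k/2}\ge\frac{2^k}{e\sqrt n}.
$$
Since $n\le k+3$, the lower bound follows.

For the upper bound, take any $h$ and $\sigma$ in (\ref{eq:alphak}), and let $r=1-(1-h)\sigma\ge h$. The fraction in (\ref{eq:alphak}) is at most $1+2^kQ$, where
$$
Q=\frac{h\,e^{-kr/2}}{h+(1-h)\sigma^k}.
$$
If $r\ge(\ln k)/k$, then $Q\le1/\sqrt k$. Otherwise $h\le r\le1/2$ and $kr^2\le1$, and so $\sigma=(1-r)/(1-h)\ge e^{h-r-r^2}$. The denominator of $Q$ is at least $2\sqrt{h(1-h)\sigma^k}\ge\sqrt{h\sigma^k}$. Hence $Q\le\sqrt{h\,e^{1-kh}}\le1/\sqrt k$. \qed

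\end{document}
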